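\documentclass[12pt]{amsart}
\usepackage{amsmath,amscd,amssymb}
\usepackage{geometry}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\IS}{{\mathcal{IS}}_X}
\newcommand{\wti}{\widetilde}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Coker}
\DeclareMathOperator{\Perv}{Perv}
\newcommand{\can}{\mathrm{can}}
\newcommand{\var}{\mathrm{var}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Intersection spaces and hypersurface complements]
{Intersection spaces, nearby cycles\\ and hypersurface complements}
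\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banagl, Budur and Maxim attached to a projective hypersurface with one isolated
singularity a perverse sheaf which computes the cohomology of its intersection
space below the top degree. They put mixed Hodge structures on the
hypercohomology, and showed that the sheaf is a self-dual summand of the nearby
cycles when the local monodromy is semisimple in the eigenvalue $1$. Their proof
rests on the decomposition theorem and on mixed Hodge modules. We give a short
proof which uses neither, and which also avoids the local invariant cycle
theorem. The main point is that a vanishing cycle is zero as soon as it bounds
both in the smoothing and in the complement of the singular hypersurface. This
follows from the Thom isomorphism and the Hodge theory of a single smooth
hyperplane section.
\end{abstract}

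\maketitle

\tableofcontents

\section{Introduction}

A conifold transition joins two smooth Calabi--Yau threefolds through a singular
one, which is a degeneration of the first and has the second as a small
resolution. The branes which become massless at the singular stage are counted
by different homology theories in the two type II string theories. For type IIA
one uses intersection homology. For type IIB, Banagl \cite{Ba} introduced the
\emph{intersection space} $IX$ of a singular space $X$, whose rational
cohomology is denoted by $HI^*(X)$.

Intersection cohomology comes from a perverse sheaf, and one would like the same
to hold for $HI^*$. Let $X\subset\bP^{n+1}$, $n>2$, be a hypersurface with one
singular point $x$, with Milnor fiber $F$ and local monodromy $T_x$, and let
$X_s$ be a nearby smoothing. Banagl and Maxim \cite{BM} found that, below the
top degree, $IX$ has the Betti numbers of $X_s$, except that the middle one
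drops by $\rk(T_x-1)$. Banagl, Budur and Maxim \cite{BBM} then constructed a
quotient $\IS$ of the nearby cycle complex with these Betti numbers, and
established its Hodge-theoretic, splitting and duality properties. Their result
is Theorem \ref{main} below, and the purpose of this paper is to give it a
simpler proof. (Complexes of a different kind, attached to more general
stratified spaces, are studied in \cite{AB}.)

The difficulty of the theorem lies in the following assertion:
\begin{equation}\label{star}
H_n(F;\bQ)\lra H_n(X_s;\bQ)\ \text{ is injective on }\ \im(T_x-1).
\end{equation}
In \cite{BBM} this is obtained from Saito's decomposition theorem, together with
his criterion for decomposition by strict support \cite{Sa1}. It is also a quick
consequence of the local invariant cycle theorem (see Remark \ref{lic}), but
that only moves the difficulty. The latter theorem is proved by means of the
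monodromy weight filtration of a degeneration \cite{Cl,Sch}, of weights in
positive characteristic \cite{De2}, or again of the decomposition theorem
\cite{BBD}. The decomposition theorem has more recent proofs, by de Cataldo and
Migliorini \cite{dCM2} through an induction on perverse filtrations, and by Wen
\cite{We} through a cyclic cover transform and Deligne's semisimplicity theorem.
Both are substantial arguments.

We prove \eqref{star} directly, by bringing in the complement
$U=\bP^{n+1}\setminus X$. The whole Milnor fibration lies in $U$, so the classes
in $\im(T_x-1)$ vanish in $H_n(U;\bQ)$. It is therefore enough to show that
\[
H_n(F;\bQ)\lra H_n(X_s;\bQ)\oplus H_n(U;\bQ)\ \text{ is injective.}
\]
This is Proposition \ref{key}. For its proof we compare the pairs $(X_s,F)$ and
$(\bP^{n+1},U)$. The Thom isomorphism turns the comparison map into
multiplication by the Euler class of the normal bundle of $X$. That class is a
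multiple of the hyperplane class, and so the map can be studied on one smooth
hyperplane section of $X$.

The same proposition identifies the middle hypercohomology of $\IS$ with
\[
H^n(X_s;\bQ)/\im\,(T-1)^2,
\]
where $T$ is the global monodromy. Its mixed Hodge structure is then a quotient
of the classical limit one, and mixed Hodge modules are not needed. The limit
structure is used for nothing else, and the description of its weights by the
monodromy is not used at all. The splitting and the self-duality already have
short proofs in \cite{BBM}. Here they follow from an explicit retraction and
from cancellation of direct summands.

Several ingredients have earlier sources. Lemma \ref{HL} is a case of the hard
Lefschetz theorem for intersection cohomology \cite{BBD}. We prove it by the
familiar device, used systematically in \cite{dCM1,dCM2}, of combining weak
Lefschetz with the Hodge--Riemann relations in one dimension less. Relations
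between the singularities of a hypersurface, its homology and its complement
were studied by Dimca \cite{Di1} and Libgober \cite{Li}. The statement closest
to Proposition \ref{key} that we know of is the equality
$\dim\Cok\big(H^n(X_s;\bQ)\to H^n(F;\bQ)\big)=\dim H^n(U;\bQ)$, for which see
Jung and Saito \cite[Theorem 1 and (2.3)]{JS}. We do not use these results.

\section{Prerequisites}

All (co)homology groups and sheaves have rational coefficients. We write
$\bP=\bP^{n+1}$, with $n>2$, and $h$ denotes the hyperplane class.

\subsection{Isolated hypersurface singularities}\label{setup}
Let $X\subset\bP$ be a hypersurface of degree $d$ with a single singular point
$x$. Put $X^\circ=X\setminus\{x\}$ and $U=\bP\setminus X$, and fix a smooth
hyperplane section $Y\subset X^\circ$ of $X$.

Let $\pi:\wti X\to S$ be a deformation of $X=\pi^{-1}(0)$ over a small disc,
with $\wti X$ smooth and with smooth fibers $X_t$ for $t\neq0$. We regard it as
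a family of hypersurfaces, $\wti X\subset\bP\times S$.\footnote{This is no
restriction. As $H^1(\mathcal O_X)=H^2(\mathcal O_X)=H^1(\mathcal O_X(1))=0$,
the line bundle $\mathcal O_X(1)$ and its sections extend to any deformation of
$X$ over a sufficiently small disc.} The projection $\wti X\to\bP$ is the
identity on $X$. It is a local isomorphism at $x$, because the Zariski tangent
space $T_xX$ has dimension $n+1$. We use it to identify neighborhoods of $x$ in
$\wti X$ and in $\bP$, so that $\pi$ becomes a local equation of $X\subset\bP$.

Choose a closed Milnor ball $B$ around $x$, disjoint from $Y$, and then a
sufficiently small $s\ne0$. Set
\[
M=X\setminus\operatorname{int}B,\qquad L=\partial M,\qquad F=X_s\cap B.
\]
By \cite{Mi}, $X\cap B$ is a cone on the link $L$, so $M$ is a deformation
retract of $X^\circ$. The link is $(n-2)$-connected, and the Milnor fiber $F$ is
homotopy equivalent to a wedge of $\mu$ spheres of dimension $n$. We write $T_x$
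for the local monodromy, on $H_n(F)$ as well as on $H^n(F)$. The Wang sequence
and Alexander duality \cite[\S8]{Mi} give
\begin{equation}\label{wang}
b_{n-1}(L)=\mu-\rk(T_x-1).
\end{equation}

By Ehresmann's theorem, the family of the manifolds
$X_t\setminus\operatorname{int}B$ is trivial over $|t|\le|s|$. This provides a
continuous family of embeddings
\[
\sigma_t:M\lra X_t\subset\bP,
\]
where $\sigma_0$ is the inclusion, and $\sigma_s$ yields a decomposition
$X_s=M\cup_LF$.

The total space $\bigcup_{|t|=|s|}(X_t\cap B)$ of the Milnor fibration is
contained in $U$. In this total space the geometric monodromy is homotopic to
the inclusion of $F$. Hence
\begin{equation}\label{dies}
H_n(F)\lra H_n(U)\ \text{ vanishes on }\ \im(T_x-1).
\end{equation}

\subsection{Intersection space cohomology}
Let $L_{<n}\to L$ be a spatial homology truncation \cite{Ba}: it induces
isomorphisms on $H_k$ for $k<n$, and $H_k(L_{<n})=0$ for $k\geq n$. The
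intersection space $IX$ is the mapping cone of $L_{<n}\to L\subset M$, and
$HI^*(X)=H^*(IX)$. We include a proof of the formula for its Betti numbers.

\begin{lem}[Banagl--Maxim \cite{BM}]\label{betti}
One has $b_k(IX)=b_k(X_s)$ for $k\ne n,2n$, while
\[
b_n(IX)=b_n(X_s)-\rk(T_x-1),\qquad b_{2n}(IX)=0.
\]
\end{lem}

\begin{proof}
For $k<n$ we have
$\wti H_k(IX)\simeq H_k(M,L)\simeq H_k(X_s,F)\simeq\wti H_k(X_s)$, and for $k>n$
we have $H_k(IX)\simeq H_k(M)$. The group $H_k(X_s,M)\simeq H^{2n-k}(F)$ is zero
for $n<k<2n$, and $H_{2n}(X_s)\to H_{2n}(X_s,M)$ is an isomorphism. So
$H_k(M)\simeq H_k(X_s)$ for $n<k<2n$, and $H_{2n}(M)=0$. The remaining number
$b_n(IX)$ is given by \eqref{wang} and the Euler characteristics
\[
\chi(IX)=\chi(M)+(-1)^nb_{n-1}(L),\qquad
\chi(X_s)=\chi(M)+1+(-1)^n\mu.\qedhere
\]
\end{proof}

\subsection{Perverse sheaves}\label{perv}
The abelian category $\Perv(X)$ is preserved by Verdier duality $\cD$, and its
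objects have finite length \cite[4.3.1]{BBD}. By the Krull--Schmidt theorem
\cite{At}, an isomorphism $K\oplus K''\simeq K'\oplus K''$ in $\Perv(X)$
therefore implies $K\simeq K'$.

Let $i:\{x\}\hookrightarrow X$ be the inclusion. On $\Perv(X)$, the functor
$H^0i^!$ is left exact and $H^0i^*$ is right exact. A perverse sheaf $K$
supported at $x$ is a skyscraper sheaf in degree $0$. It amounts to the
finite-dimensional vector space $H^0(i^!K)=\bH^0(X;K)=H^0(i^*K)$, and in
particular $\cD K\simeq K$.

\subsection{Nearby and vanishing cycles}\label{nv}
Put $\Psi=\psi_\pi\bQ_{\wti X}[n]$ and $\Phi=\phi_\pi\bQ_{\wti X}[n]$. We use
the following standard topological facts; see \cite[\S8.6, \S10.3]{KS},
\cite{Di2} and, for duality, \cite{Ma}. Both complexes are perverse, $\Phi$ is
supported at $x$, and $\cD\Psi\simeq\Psi$. Both carry a monodromy automorphism
$T$, and there are morphisms $\can:\Psi\to\Phi$ and $\var:\Phi\to\Psi$ with
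\[
\can\circ\var=T-1,\qquad\var\circ\can=T-1.
\]
If $e:X\hookrightarrow\wti X$ is the inclusion, there is a distinguished
triangle
\begin{equation}\label{tri}
\Phi\overset{\var}{\lra}\Psi\lra e^!\bQ_{\wti X}[n+2]\overset{+1}{\lra}.
\end{equation}
Finally, compatibly with monodromy and with the natural maps between these
groups,
\begin{gather*}
H^k(i^!\Psi)=H^{n+k}(F,L),\qquad \bH^k(X;\Psi)=H^{n+k}(X_s),\\
H^k(i^*\Psi)=H^{n+k}(F),\qquad H^k(i^*\Phi)=\wti H^{n+k}(F).
\end{gather*}
In particular, $\can$ induces on $\bH^0$ the restriction $H^n(X_s)\to H^n(F)$.

\begin{lem}\label{var}
The morphism $\var$ is a monomorphism in $\Perv(X)$. The map which it induces on
$\bH^0$ is isomorphic to $H_n(F)\to H_n(X_s)$, with
$\im(T-1)\subset\bH^0(X;\Phi)$ corresponding to $\im(T_x-1)\subset H_n(F)$.
\end{lem}

\begin{proof}
As $\wti X$ is smooth of dimension $n+1$, we have
$i^!e^!\bQ_{\wti X}[n+2]=\bQ[-n]$. By \eqref{tri}, $H^0(i^!\var)$ is then an
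isomorphism. Hence $\Ker(\var)$, which is supported at $x$, is zero. Moreover,
the map induced by $\var$ on $\bH^0$ factors as
\[
\bH^0(X;\Phi)=H^0(i^!\Phi)\overset{\simeq}{\lra}H^0(i^!\Psi)=H^n(F,L)\lra
H^n(X_s).
\]
The first arrow commutes with monodromy. The second is extension by zero, which
is Poincar\'e dual to $H_n(F)\to H_n(X_s)$.
\end{proof}

\subsection{Classical Hodge theory}\label{hodge}
We shall quote four results.
\begin{enumerate}
\item[(H1)] A complex affine variety of dimension $n$, possibly singular, has no
homology in degrees above $n$ \cite{Na}.
\item[(H2)] A morphism of smooth varieties induces morphisms of mixed Hodge
structures on cohomology, and their images are mixed Hodge substructures
\cite[2.3.5, 3.2.5]{De1}.
\item[(H3)] For a projective manifold $Y$ of dimension $m$, the Lefschetz
decomposition $H^m(Y)=hH^{m-2}(Y)\oplus H^m_{\rm prim}(Y)$ is orthogonal for the
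cup product. By the Hodge--Riemann relations,
$\alpha\mapsto\int_Y\alpha\cup C\alpha$ is a definite form on real primitive
classes, where $C$ is the Weil operator \cite[Chapter 6]{Vo}. So the cup product
is nondegenerate on every Hodge substructure of $H^m_{\rm prim}(Y)$.
\item[(H4)] The family $\pi$ determines a limit mixed Hodge structure on
$H^k(X_s)$. If $T=T_{ss}T_u$ is the Jordan decomposition of the monodromy, then
$T_{ss}$ is an automorphism of this structure, and $N=\log T_u$ is a morphism of
type $(-1,-1)$; see \cite{Sch,St1} and \cite[\S2]{St2}.
\end{enumerate}
The last one is needed only for part (b) of the main theorem. The first three
enter only through the next lemma. Let $\eta\in H^2(M,L)$ be the Lefschetz dual
of $[Y]\in H_{2n-2}(M)$. Its image in $H^2(M)$ is $h$.

\begin{lem}\label{HL}
The map $\cup\,\eta:H^{n-1}(M)\to H^{n+1}(M,L)$ is an isomorphism.
\end{lem}

\begin{proof}
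By Lefschetz duality, the claim is that the form
$(\alpha,\beta)\mapsto\int_Y\alpha\cup\beta$ on $H^{n-1}(M)$ is nondegenerate.
Duality, excision of the cone $X\cap B$, and (H1) give
\[
H^{n-1}(M,Y)\simeq H_{n+1}(M\setminus Y,L)\simeq H_{n+1}(X\setminus Y)=0.
\]
So restriction identifies $H^{n-1}(M)=H^{n-1}(X^\circ)$ with a subspace $I$ of
$H^{n-1}(Y)$, which is a Hodge substructure by (H2). By the Lefschetz hyperplane
theorem, $hH^{n-3}(Y)$ is zero for $n$ even, and for $n$ odd it is spanned by
$h^{(n-1)/2}$, a class of square $d\ne0$ which lies in $I$. Thus $I$ is the
orthogonal sum of $hH^{n-3}(Y)$ and $I\cap H^{n-1}_{\rm prim}(Y)$. The form is
nondegenerate on the first summand, and by (H3) also on the second.
\end{proof}

\subsection{Vanishing cycles and the complement}
We come to the step which replaces the decomposition theorem.

\begin{prop}\label{key}
The inclusions of $F$ in $X_s$ and in $U$ induce an injection
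\[
H_n(F)\lra H_n(X_s)\oplus H_n(U).
\]
\end{prop}

\begin{proof}
We first show that the inclusion $q:(X_s,F)\to(\bP,U)$ induces an isomorphism on
$H^{n+1}$. Let $r:W\to X^\circ$ be an open tubular neighborhood of $X^\circ$ in
$\bP\setminus\{x\}$, with Thom class $\tau\in H^2(W,W\cap U)$. As $M$ is compact
and $s$ is small, we may assume that $\sigma_t(M)\subset W$ for $|t|\le|s|$.
Since $\sigma_s(L)\subset F\subset U$, there is a commutative square
\[
\begin{CD}
H^{n+1}(\bP,U) @>{q^*}>> H^{n+1}(X_s,F)\\
@V{\simeq}VV @VV{\simeq}V\\
H^{n+1}(W,W\cap U) @>{\sigma_s^*}>> H^{n+1}(M,L).
\end{CD}
\]
The vertical arrows are isomorphisms by excision. On the left we also use that
$H^k(\bP,\bP\setminus\{x\})=0$ for $k=n+1,n+2$, which allows us to delete $x$.

In $W$, the map $\sigma_s$ is homotopic to the inclusion $\sigma_0$. Hence the
image of $\sigma_s^*\tau\in H^2(M,L)$ in $H^2(M)$ is the Euler class $d\cdot h$
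of the normal bundle $\mathcal O(d)$. As $H^1(L)=0$, it follows that
$\sigma_s^*\tau=d\cdot\eta$. Therefore
\[
\sigma_s^*(r^*\alpha\cup\tau)=d\cdot\alpha\cup\eta
\qquad\text{for }\alpha\in H^{n-1}(X^\circ)=H^{n-1}(M).
\]
By the Thom isomorphism and Lemma \ref{HL}, the bottom arrow is bijective, and
hence so is $q^*$.

Now pass to homology, where we have a diagram with exact rows
\[
\begin{CD}
H_{n+1}(X_s) @>>> H_{n+1}(X_s,F) @>{\partial}>> H_n(F) @>>> H_n(X_s)\\
@VVV @V{q_*}V{\simeq}V @VVV @.\\
H_{n+1}(\bP) @>>> H_{n+1}(\bP,U) @>{\partial}>> H_n(U). @.
\end{CD}
\]
The left vertical arrow is onto, because $h^k\neq0$ on $X_s$ for $k\le n$. Let
$v\in H_n(F)$ vanish in $X_s$ and in $U$. Then $v=\partial c$ for some $c$, and
$q_*c$ comes from $H_{n+1}(\bP)$, hence from $H_{n+1}(X_s)$. As $q_*$ is
injective, $c$ itself comes from $H_{n+1}(X_s)$. So $v=\partial c=0$.
\end{proof}

\begin{cor}\label{cor}
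{\rm(i)} The map $H_n(F)\to H_n(X_s)$ is injective on $\im(T_x-1)$.

{\rm(ii)} One has $H^n(F)=\can\big(H^n(X_s)\big)+\Ker(T_x-1)$.
\end{cor}

\begin{proof}
Part (i) follows from Proposition \ref{key} and \eqref{dies}. It says that two
subspaces of $H_n(F)$ intersect in zero. So their annihilators span $H^n(F)$,
which is (ii).
\end{proof}

\section{Main results}

\subsection{Construction}
We keep the notation of Section \ref{setup}.

\begin{df}[\cite{BBM}]
Let $\cC=\im(T-1:\Phi\to\Phi)$, and let $\iota:\cC\to\Psi$ be the restriction of
$\var$. The \emph{intersection-space complex} is the perverse sheaf
$\IS=\Cok(\iota)$.
\end{df}

Thus $\cC$ is a skyscraper sheaf at $x$ of rank $\rk(T_x-1)$. By Lemma
\ref{var}, there is an exact sequence in $\Perv(X)$
\begin{equation}\label{ses}
0\lra\cC\overset{\iota}{\lra}\Psi\lra\IS\lra0.
\end{equation}

\subsection{Main theorem}

\begin{thm}[Banagl--Budur--Maxim \cite{BBM}]\label{main}
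Let $X\subset\bP^{n+1}$, $n>2$, be a hypersurface with a single singular point
$x$, and let $\pi:\wti X\to S$ be a smoothing of $X$ with smooth total space.
\begin{enumerate}
\item[(a)] As abstract vector spaces,
\[
\bH^k(X;\IS[-n])\simeq
\begin{cases}
HI^k(X)&\text{for }k\ne2n,\\
H^{2n}(X_s)=\bQ&\text{for }k=2n.
\end{cases}
\]
\item[(b)] Each group $\bH^k(X;\IS)$ has a natural mixed Hodge structure.
\end{enumerate}
Suppose in addition that $T_x$ is semisimple in the eigenvalue $1$. Then:
\begin{enumerate}
\item[(c)] The sequence \eqref{ses} splits canonically, so that
$\psi_\pi\bQ_{\wti X}[n]\simeq\IS\oplus\cC$.
\item[(d)] One has $\cD\IS\simeq\IS$. Consequently, there are nondegenerate
pairings $\bH^{-k}(X;\IS)\times\bH^k(X;\IS)\to\bQ$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $u=T-1$. It commutes with $\can$ and $\var$.

(a) The hypercohomology of $\cC$ is concentrated in degree $0$. In that degree
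$\iota$ induces an injection, by Lemma \ref{var} and Corollary \ref{cor}(i). The
long exact sequence of \eqref{ses} therefore gives
\begin{equation}\label{hyp}
\bH^k(X;\IS[-n])=
\begin{cases}
H^k(X_s)&\text{for }k\ne n,\\
H^n(X_s)/V&\text{for }k=n,
\end{cases}
\end{equation}
where $V=\var\big(uH^n(F)\big)$ has dimension $\rk(T_x-1)$. Now apply Lemma
\ref{betti}.

(b) Give $H^*(X_s)$ the limit mixed Hodge structure. By \eqref{hyp}, it suffices
to show that $V$ is a substructure. Corollary \ref{cor}(ii) gives
$uH^n(F)=(u\circ\can)H^n(X_s)$, and so
\[
V=(\var\circ u\circ\can)H^n(X_s)=u^2H^n(X_s)=\im(T_{ss}-1)+\im(N^2).
\]
For the last equality, note that $u$ and $T_{ss}-1$ are both invertible on the
non-unipotent part of $H^n(X_s)$. On the unipotent part, $T_{ss}=1$ and $u$ is
the product of $N$ with an invertible polynomial in $N$. By (H4), both
$\im(T_{ss}-1)$ and $\im(N^2)$ are mixed Hodge substructures, and hence so is
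$V$.

(c) The hypothesis means that $\Ker u\cap\im u=0$ in $H^n(F)$, that is, that
$u|_\cC$ is an automorphism. The morphism $u\circ\can:\Psi\to\Phi$ takes values
in $\cC$, and $u\circ\can\circ\iota=(u|_\cC)^2$. So
\[
(u|_\cC)^{-2}\circ u\circ\can:\Psi\lra\cC
\]
is a retraction of $\iota$, and it involves no choices.

(d) Since $\cD\Psi\simeq\Psi$ and $\cD\cC\simeq\cC$, part (c) gives
\[
\cD\IS\oplus\cC\simeq\cD\Psi\simeq\Psi\simeq\IS\oplus\cC.
\]
Cancelling $\cC$, as in Section \ref{perv}, we get $\cD\IS\simeq\IS$. The
pairings come from Verdier duality on the compact space $X$.
\end{proof}

The remaining remarks are not needed for the proof.

\begin{rem}\label{lic}
For comparison, here is the deduction of \eqref{star} from the local invariant
cycle theorem. Let $w\in H^n(F)$ satisfy $\var(uw)=0$. Then
$\var(w)\in H^n(X_s)$ is invariant, so by that theorem it extends to $\wti X$.
Its restriction to $F\subset B$ is therefore zero, which says that
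$uw=\can(\var(w))=0$.
\end{rem}

\begin{rem}
The morphism $\can$ is an epimorphism in $\Perv(X)$, since $H^0(i^*\can)$ is
onto and $\Phi$ is supported at $x$. So the formula found in the proof of (b)
already holds for sheaves:
\[
\IS=\Cok\big((T-1)^2:\Psi\to\Psi\big).
\]
Equivalently, $\IS$ is the cokernel of $N^2$ on the unipotent part of $\Psi$.
Granting Saito's theory \cite{Sa2}, this recovers the further statement of
\cite{BBM} that $\IS$ underlies a mixed Hodge module. Also, the retraction in
(c) has kernel $\Ker(T-1)^2$, and $T-1$ is invertible on $\cC$. So our splitting
is the one into unipotent and non-unipotent nearby cycles, as in \cite{BBM}.
\end{rem}

\subsection{On the semisimplicity hypothesis}
Neither (c) nor (d) can hold without the assumption on $T_x$.

\begin{prop}
If $\IS$ is self-dual, or is isomorphic to a direct summand of $\Psi$, then
$T_x$ is semisimple in the eigenvalue $1$.
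\end{prop}

\begin{proof}
We have $H^{-1}(i^*\Psi)=H^{n-1}(F)=0$ and $H^1(i^!\Psi)\simeq H_{n-1}(F)=0$.
Apply $i^*$ and $i^!$ to \eqref{ses}. Since $H^0(i^*\can)$ is an isomorphism and
$\can\circ\iota=T-1$ on $\cC$, we obtain
\[
H^{-1}(i^*\IS)\simeq\Ker(T_x-1)\cap\im(T_x-1),\qquad H^1(i^!\IS)=0.
\]
If $\IS$ is self-dual, these two groups are dual to each other. If $\IS$ is a
summand of $\Psi$, the first group is a summand of $H^{-1}(i^*\Psi)$. In both
cases the first group vanishes.
\end{proof}

\end{document}
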